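\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\Dkl}{\mathrm{D_{KL}}}
\newcommand{\dtv}{\mathrm{d_{TV}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\neff}{n_{\mathrm{eff}}}
\newcommand{\du}{\,\mathrm{d}u}

\title{A Short Proof of the Minimax Rate of Mean Estimation\\
in Binary Markov Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a vector $\theta\in\R^d$ from $n$ noisy copies whose
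signs follow a hidden symmetric Markov chain with known flip probability
$\delta$. Zhang and Weinberger identified the minimax rate of this problem up to
a factor of $\sqrt{\log n}$. We give a short, self-contained proof of their
result that also removes this factor. For the lower bound, we reveal the
regeneration times of the chain. The likelihood then factorizes exactly, and the
Kullback--Leibler divergence is controlled by the inequality
$|\tanh x|\le 1\wedge|x|$ and a geometric series. For the upper bound, one moment
estimate and one deterministic inequality cover all regimes. The original
spectral estimator does not satisfy its stated bound for strong signals. We
prove that bound for every $\theta$, without knowledge of $\|\theta\|$, by
integrating the estimator over the block length.
\end{abstract}

\section{Introduction}

When the latent labels of a mixture change slowly, neighboring samples can be
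averaged before the labels are resolved, and so memory makes estimation easier.
\citet{zw} quantified this gain in a basic high-dimensional model. Their rate
has a simple form, but its proof is long, mainly because the Markov chain is
compared with a memoryless model only approximately. In this paper we replace
that comparison by an exact one, and we shorten the analysis of the estimator.
We first define the problem and recall what is known, and then describe our
contributions.

\subsection{Problem formulation}

Let $S_1$ be uniform on $\{-1,1\}$, and let $S_{i+1}=-S_i$ with probability
$\delta$ and $S_{i+1}=S_i$ otherwise, independently of the past. The
observations are
\begin{equation}\label{eq:model}
X_i=S_i\theta+Z_i,\qquad i\in[n],
\end{equation}
where the $Z_i\sim N(0,I_d)$ are independent of each other and of the signs. We
write $P_\theta$ for their joint law and $t:=\|\theta\|$ for the signal
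strength. The flip probability is known. Negating every second sample exchanges
$\delta$ and $1-\delta$, so we take $\delta\in[0,\frac12]$. The loss and the
local minimax rate are
\[
\loss(\hat\theta,\theta):=\|\hat\theta-\theta\|\wedge\|\hat\theta+\theta\|,
\qquad
\M(n,d,\delta,t):=\inf_{\hat\theta}\sup_{\|\theta\|=t}
\E[\loss(\hat\theta,\theta)].
\]

\subsection{Known minimax error rates for the Markov model}

The main result of \citet{zw} is that, for $2\le d\le\delta n$ and up to a
logarithmic factor,
\begin{equation}\label{eq:rate}
\M(n,d,\delta,t)\asymp
\begin{cases}
t, & t\le(\delta d/n)^{1/4},\\
\frac1t\sqrt{\delta d/n}, & (\delta d/n)^{1/4}\le t\le\sqrt\delta,\\
\sqrt{d/n}, & t\ge\sqrt\delta,
\end{cases}
\end{equation}
while for $d\ge\delta n$ the rate is $t\wedge\sqrt{d/n}$. All these cases are
captured by the single expression $t\wedge\sqrt{d/\neff}$, where
\[
\neff:=n\Big(1\wedge\frac{t^2}{\delta}\Big)
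\qquad(\neff:=n\text{ if }\delta=0)
\]
is an effective sample size.

The result has two halves. Their Theorem~2 is the lower bound in
\eqref{eq:rate}, divided by $\sqrt{\log n}$. Their Theorem~1 concerns a spectral
estimator that averages over blocks of length $\frac1{8\delta}$ and does not
use $t$. With $\beta:=\sqrt{d/n}\vee(\delta d/n)^{1/4}$ and
\[
r:=\begin{cases}
\beta, & t\le\beta,\\
\sqrt{\frac dn}+\frac1t\sqrt{\frac{\delta d}n}+\frac1t\cdot\frac dn, & t>\beta,
\end{cases}
\]
it asserts that for $\delta\ge1/n$, $d\le n$ and every $\theta$,\footnote{The
tail bound is printed there with $\E[\loss]$ in place of $r$. Its proof and its
later use in that paper both concern the form with $r$, which is the form we
prove.}
\begin{equation}\label{eq:zw}
\E[\loss(\hat\theta,\theta)]\le Cr,\qquad
\P\big[\loss(\hat\theta,\theta)>C\log(n)\,r\big]\le\frac Cn .
\end{equation}

\citet{kn} pointed out a problem in the proof of \eqref{eq:zw}, and showed that
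a block length depending on $t$ attains the rate. They also gave a two-stage
procedure that first estimates $t$. Their guarantees allow sub-Gaussian noise,
and hold with probability $1-Ce^{-cd}$ for known $t$ and
$1-C\log(n/d)e^{-cd}$ for unknown $t$. For the lower bound they rely on
\citet{zw}.

\subsection{Contributions}

First, we prove the lower bound with no logarithmic factor, for all $n$,
$\delta$ and $d\ge2$ (Theorem~\ref{thm:lower}). The original proof reveals the
sign changes inside fixed blocks of length $\log(n)/\delta$. These blocks are
only nearly independent, so the proof needs a likelihood-ratio estimate and a
change-of-measure lemma, followed by a chi-square computation and two packing
constructions. We use the random blocks between regenerations of the chain,
which are exactly independent. What remains is one short divergence bound
(Lemma~\ref{lem:kl}) and Assouad's argument.

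Second, we obtain the matching upper bound from a deterministic inequality
(Lemma~\ref{lem:root}) and a moment estimate (Lemma~\ref{lem:moment}). No
separate analysis is needed for weak signals or for tail probabilities. These
three lemmas suffice to determine $\M(n,d,\delta,t)$ up to constants
(Corollary~\ref{cor:rate}).

Third, we prove \eqref{eq:zw} for every $\theta$ with an estimator that, like
the original one, uses only $\delta$ (Theorem~\ref{thm:upper}). This takes one
more lemma, and no pilot estimate, sample splitting or union bound. Changing
the estimator cannot be avoided: the original one satisfies \eqref{eq:zw} for
$t\le\sqrt{\delta d}$, but violates it as $t\to\infty$
(Proposition~\ref{prop:fixed}).

We do not treat the further results of \citet{zw} on unknown $\delta$.

\subsection{Additional related work}

The block covariance estimator and the use of a genie in the lower bound are
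due to \citet{zw}. The block length of order $1/(\delta+t^2)$ is due to
\citet{kn}. For independent signs, the minimax rate was found by \citet{wz},
and the weak-signal case of Lemma~\ref{lem:kl} appears in
\citet[Proposition~4]{asw}, who also use the hypercube of
Appendix~\ref{app:lower}. The regeneration structure is classical: it is the
random-cluster representation of the Ising model on a path \citep{fk,es}.
Lemma~\ref{lem:root} is a standard type of rank-one perturbation bound.
Estimating a scalar by integrating the outcomes of threshold tests appears in
\citet{lz}, and our integrated estimator is a matrix version of this device.

\citet{kzw} give estimators and lower bounds for time-inhomogeneous chains. Only
their abstract was available to us, so we do not compare proofs with theirs.
\citet{kadn} study recovery of the signs, rather than of $\theta$, in the model
\eqref{eq:model}.

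\subsection{Notation conventions}

We write $a\lesssim b$ if $a\le Cb$ for a numerical constant $C$, and
$a\asymp b$ if also $b\lesssim a$. The symbols $\wedge$ and $\vee$ denote
minimum and maximum, and $a_+:=a\vee0$. For a real random variable,
$\|Y\|_{L^p}:=(\E|Y|^p)^{1/p}$. For a symmetric matrix $A$ with largest
eigenvalue $\lambda$ and a corresponding unit eigenvector $v$, we set
\[
\rt(A):=\sqrt{\lambda_+}\,v,\qquad \Delta(A):=\|A-\theta\theta^\top\|_\op .
\]

\section{Mean estimation for a known flip probability}\label{sec:main}

We begin with the estimators and their guarantees, and then state the
impossibility result.

For an integer $k\in[n]$, split the first $k\ell$ samples into
$\ell:=\lfloor n/k\rfloor$ consecutive blocks of length $k$. Let $\overline X_b$
and $\overline S_b$ be the averages of the samples and of the signs in block
$b$, and let $\xi_k:=\E[\overline S_b^2]$, which is a known function of $k$ and
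$\delta$. Then
\[
A_k:=\frac1{\xi_k}\Big(\frac1\ell\sum_{b=1}^\ell
\overline X_b\overline X_b^\top-\frac1kI_d\Big)
\]
is an unbiased estimate of $\theta\theta^\top$. The estimator of \citet{zw} is
$\rt(A_k)$ with $k=\lceil\frac1{8\delta}\rceil$.

Long blocks suppress the noise, but they make the gains $\overline S_b^2$
fluctuate, and this is costly for strong signals. For a guess $u>0$ of $t^2$, a
suitable block length is
\[
k(u):=n\wedge\Big\lceil\frac1{2\delta+u}\Big\rceil .
\]
If $t$ is known, as it is in the definition of $\M$, we use $A_{k(t^2)}$.
Otherwise, let $(\lambda_u,v_u)$ be the top eigenvalue and unit eigenvector of
$A_{k(u)}$, and use
\[
\overline A:=\int_0^\infty\I\{\lambda_u>u\}\,v_uv_u^\top\du .
\]
This imitates the identity $t^2=\int_0^\infty\I\{t^2>u\}\du$, with each question
``is $t^2>u$?'' answered at the block length suited to $u$. Since $k(u)$ is a
step function, $\overline A$ is a finite sum.

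For $p\ge1$, let
\[
\epsilon_p:=\sqrt{\frac{d+p}n},\qquad
\sigma_p:=\epsilon_p\big(t+\sqrt\delta+\epsilon_p\big).
\]

\begin{thm}\label{thm:upper}
Let $n\ge2$, $d\ge1$, $\delta\in[0,\frac12]$ and $\theta\in\R^d$. Let
$\hat\theta$ be either $\rt(\overline A)$ or, if $t>0$, $\rt(A_{k(t^2)})$. Then
for every $p\ge1$,
\begin{equation}\label{eq:upper}
\big\|\loss(\hat\theta,\theta)\big\|_{L^p}\lesssim
\sqrt{\sigma_p}\wedge\frac{\sigma_p}t .
\end{equation}
In particular, both bounds in \eqref{eq:zw} hold.
\end{thm}

Theorem~\ref{thm:upper} is proved in Appendix~\ref{app:upper}. Taking $p=d$ in
\eqref{eq:upper} also gives $\loss(\hat\theta,\theta)\lesssim r$ with
probability at least $1-e^{-d}$. The same appendix proves the following
statement about the original estimator.

\begin{prop}\label{prop:fixed}
Let $\frac1n\le\delta\le\frac12$ and $\hat\theta=\rt(A_k)$ with
$k=\lceil\frac1{8\delta}\rceil$. If $t\le\sqrt{\delta d}$, then \eqref{eq:zw}
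holds. If $\delta<\frac18$, then $\E[\loss(\hat\theta,\theta)]/r\to\infty$ as
$t\to\infty$ with $n,d,\delta$ fixed.
\end{prop}

We now turn to the impossibility result, which is proved in
Appendix~\ref{app:lower}.

\begin{thm}\label{thm:lower}
For all $n\ge1$, $d\ge2$, $\delta\in[0,\frac12]$ and $t>0$,
\[
\M(n,d,\delta,t)\ge\frac1{12}\Big(t\wedge\sqrt{\frac d{\neff}}\Big).
\]
\end{thm}

\begin{cor}\label{cor:rate}
For all $n,d\ge2$, $\delta\in[0,\frac12]$ and $t>0$, we have
$\M(n,d,\delta,t)\asymp t\wedge\sqrt{d/\neff}$.
\end{cor}

\begin{proof}
Only the upper bound remains. If $t\le\sqrt{d/\neff}$, take $\hat\theta=0$.
Otherwise $t>\sqrt{d/n}$, and \eqref{eq:upper} with $p=1$ bounds the risk by a
constant times
$\sigma_1/t\lesssim\sqrt{d/n}\,(1+\sqrt\delta/t)\le2\sqrt{d/\neff}$.
\end{proof}

\section{Conclusion and future work}

For known $\delta$, the minimax rate is that of the Gaussian location model
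with $\neff$ samples, with no logarithmic correction. The lower bound uses only
that the signs are constant on the cells of a random partition and independent
between cells. It therefore extends to any sign process of this form, with
$\neff$ replaced by $\E\sum_B(|B|\wedge t^2|B|^2)$, where $B$ runs over the
cells. It would be interesting to know when this more general bound is tight,
and whether the local rate can be attained without knowing $\delta$.

\appendix

\section{Proofs for Section~\ref{sec:main}: Mean estimation for known $\delta$}

The standard inequalities used below are stated in Appendix~\ref{app:useful}.

\subsection{Proof of Theorem~\ref{thm:upper}: Analysis of the estimator}
\label{app:upper}

The first lemma reduces the problem to estimating $\theta\theta^\top$ in
operator norm.

\begin{lem}\label{lem:root}
Let $A$ be symmetric with top eigenvalue $\lambda$ and unit eigenvector $v$, and
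let $\Delta=\Delta(A)$. Then
\[
|\lambda-t^2|\le\Delta,\qquad
\|t^2vv^\top-\theta\theta^\top\|_\op\le3\Delta,\qquad
\loss(\rt(A),\theta)\le2\sqrt\Delta\wedge\frac{4\Delta}t .
\]
\end{lem}

\begin{proof}
By Weyl's inequality, $|\lambda-t^2|\le\Delta$ and the other eigenvalues of $A$
lie in $[-\Delta,\Delta]$. Hence $x:=\rt(A)$ satisfies
$\|A-xx^\top\|_\op\le\Delta$, and so
$\|xx^\top-\theta\theta^\top\|_\op\le2\Delta$. Since $xx^\top=\lambda_+vv^\top$
and $|\lambda_+-t^2|\le\Delta$, the second claim follows.

Put $a=x-\theta$ and $b=x+\theta$, so that
$ab^\top+ba^\top=2(xx^\top-\theta\theta^\top)$. Then
\[
\|a\|^2\|b\|^2\le a^\top(ab^\top+ba^\top)b\le4\Delta\|a\|\|b\| ,
\]
which gives $\|a\|\|b\|\le4\Delta$. The smaller of $\|a\|$ and $\|b\|$ is the
loss. The larger is at least the loss, and it is also at least $t$ because
$b-a=2\theta$. This proves the third claim.
\end{proof}

The second lemma bounds this error for a given block length.

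\begin{lem}\label{lem:moment}
If $k\in[n]$ and $(k-1)\delta\le\frac12$, then for every $p\ge1$,
\[
\|\Delta(A_k)\|_{L^p}\lesssim t^2\sqrt{\frac{p(k-1)}n}
+\epsilon_p\Big(t+\frac1{\sqrt k}+\epsilon_p\Big).
\]
\end{lem}

\begin{proof}
A block contains no flip with probability at least $1-(k-1)\delta$, so
$\xi_k\ge\frac12$. Also $k\ell\ge n/2$. Write
$\overline X_b=\overline S_b\theta+G_b/\sqrt k$, where the $G_b\sim N(0,I_d)$
are independent of each other and of the signs. Expanding,
\[
\xi_k(A_k-\theta\theta^\top)
=\gamma\,\theta\theta^\top+\theta w^\top+w\theta^\top+\frac1kW,
\]
where
\[
\gamma:=\frac1\ell\sum_b\overline S_b^2-\xi_k,\qquad
w:=\frac1{\ell\sqrt k}\sum_b\overline S_bG_b,\qquad
W:=\frac1\ell\sum_bG_bG_b^\top-I_d .
\]
Each $\overline S_b^2\in[0,1]$ depends only on the flips inside block $b$, so
these variables are independent. If $k=1$ then $\gamma=0$, and otherwise
$k\le2(k-1)$. Thus \eqref{eq:hoeffding} gives
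$\|\gamma\|_{L^p}\lesssim\sqrt{p(k-1)/n}$. Given the signs, $w$ has law
$N(0,\nu I_d)$ with $\nu\le1/(k\ell)\le2/n$. By \eqref{eq:gauss}, the $L^p$ norm
of $\|w\|$ is therefore $\lesssim\epsilon_p$, and that of $\|W\|_\op/k$ is
$\lesssim\epsilon_p/\sqrt k+\epsilon_p^2$. The triangle inequality finishes the
proof.
\end{proof}

The block length $k=k(u)$ satisfies $k-1\le1/(2\delta+u)$ and
$1/k\le2\delta+u+1/n$. Writing $\Delta_u:=\Delta(A_{k(u)})$ and applying
Lemma~\ref{lem:moment} with exponent $4p$, for which
$\epsilon_{4p}\le2\epsilon_p$, we get
\begin{equation}\label{eq:Du}
\|\Delta_u\|_{L^p}\le\|\Delta_u\|_{L^{4p}}\lesssim
\sigma_p+\epsilon_p\Big(\sqrt u+\frac{t^2}{\sqrt u}\Big).
\end{equation}
At $u=t^2$ the right side is $\lesssim\sigma_p$. The third lemma, needed only
when $t$ is unknown, shows that $\overline A$ is equally accurate.

\begin{lem}\label{lem:integral}
For every $p\ge1$, $\|\Delta(\overline A)\|_{L^p}\lesssim\sigma_p$.
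\end{lem}

\begin{proof}
If $t=0$, the integrals over $(0,t^2)$ below are omitted, as is the term
$t^2/\sqrt u$. We have
\[
\overline A-\theta\theta^\top
=\int_0^\infty\big(\I\{\lambda_u>u\}-\I\{t^2>u\}\big)v_uv_u^\top\du
+\frac1{t^2}\int_0^{t^2}\big(t^2v_uv_u^\top-\theta\theta^\top\big)\du .
\]
By Lemma~\ref{lem:root}, the last integrand has norm at most $3\Delta_u$, and
the two indicators differ only if $\Delta_u\ge|u-t^2|$. For $u\le t^2/2$, this
event forces $1\le2\Delta_u/t^2$. Minkowski's integral inequality then yields
\begin{equation}\label{eq:split}
\|\Delta(\overline A)\|_{L^p}\le
\int_{t^2/2}^\infty\P\big[\Delta_u\ge|u-t^2|\big]^{1/p}\du
+\frac5{t^2}\int_0^{t^2}\|\Delta_u\|_{L^p}\du .
\end{equation}
By \eqref{eq:Du}, the second term is
$\lesssim\sigma_p+\epsilon_pt\lesssim\sigma_p$.

In the first term, put $x=|u-t^2|$. The range $x\le\sigma_p$ contributes at most
$2\sigma_p$. Suppose $x>\sigma_p$. We have $\sqrt u\le t+\sqrt x$,
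$t^2/\sqrt u\le\sqrt2\,t$ and $\epsilon_p^2\le\sigma_p$, so \eqref{eq:Du} gives
$\|\Delta_u\|_{L^{4p}}\lesssim\sigma_p+\epsilon_p\sqrt x\lesssim\sqrt{\sigma_px}$.
By Markov's inequality,
\[
\P[\Delta_u\ge x]^{1/p}\le\Big(\frac{\|\Delta_u\|_{L^{4p}}}x\Big)^4
\lesssim\frac{\sigma_p^2}{x^2},
\]
and the integral of the last expression over $x>\sigma_p$ is $\sigma_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:Du} and Lemma~\ref{lem:integral}, either matrix $A$ in the theorem
has $\|\Delta(A)\|_{L^p}\lesssim\sigma_p$. Lemma~\ref{lem:root} and Jensen's
inequality give \eqref{eq:upper}.

To deduce \eqref{eq:zw}, note that $\sigma_p\le p\sigma_1$. Moreover
$\sigma_1\lesssim\beta^2$ if $t\le\beta$, and $\sigma_1/t\le2r$ if $t>\beta$.
Hence $\|\loss(\hat\theta,\theta)\|_{L^p}\lesssim pr$. The case $p=1$ is the
bound in expectation. By Markov's inequality, the loss exceeds $e$ times its
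$L^p$ norm with probability at most $e^{-p}$, and $p=1\vee\log n$ gives the tail
bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
If $t\le\sqrt{\delta d}$, Lemma~\ref{lem:moment} gives
\[
\|\Delta(A_k)\|_{L^p}\lesssim t^2\sqrt{\frac p{\delta n}}+\sigma_p
\le t\sqrt{\frac{pd}n}+\sigma_p\lesssim p\sigma_1 ,
\]
and \eqref{eq:zw} follows as in the preceding proof.

If $\delta<\frac18$, then $k\ge2$ and so $\xi_k<1$. Fix the signs, the noise and
the direction of $\theta$, and let $t\to\infty$. On the event that the chain
never flips, $\|\hat\theta\|/t\to\xi_k^{-1/2}$. Since
$\loss(\hat\theta,\theta)\ge\|\hat\theta\|-t$, Fatou's lemma gives
\[
\liminf_{t\to\infty}\frac{\E[\loss(\hat\theta,\theta)]}t
\ge(1-\delta)^{n-1}\big(\xi_k^{-1/2}-1\big)>0 ,
\]
whereas $r\to\sqrt{d/n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}: Impossibility lower bound}
\label{app:lower}

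\paragraph*{The proof's main ideas}
A flip with probability $\delta$ is the same as a fresh uniform sign with
probability $2\delta$. A genie who reveals when the sign is refreshed, but not
its value, splits the data into independent blocks. A block of length $L$
carries as much information about the direction of $\theta$ as at most
$L\wedge t^2L^2$ samples with known signs. On average these amounts add up to at
most $\neff$.

\begin{lem}\label{lem:kl}
If $\|\theta\|=\|\theta'\|=t$, then
$\Dkl(P_\theta\,\|\,P_{\theta'})\le\frac12\neff\|\theta-\theta'\|^2$.
\end{lem}

\begin{proof}
Cut each of the $n-1$ gaps between consecutive indices independently with
probability $2\delta$. This gives a random partition $\Pi$ of $[n]$ into
intervals. Give each interval $B\in\Pi$ an independent uniform sign $S_B$. The
resulting sequence has the law of $(S_1,\dots,S_n)$.

Given $\Pi$, the density of the data with respect to pure noise is
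\[
e^{-nt^2/2}\prod_{B\in\Pi}\cosh(\theta^\top X_B),
\qquad X_B:=\sum_{i\in B}X_i .
\]
The law of $\Pi$ does not depend on the parameter, so convexity of the
divergence gives
\begin{equation}\label{eq:genie}
\Dkl(P_\theta\,\|\,P_{\theta'})\le
\E\sum_{B\in\Pi}\E_\theta\big[\log\cosh(\theta^\top X_B)
-\log\cosh(\theta'^\top X_B)\,\big|\,\Pi\big].
\end{equation}

Fix $\Pi$ and a block $B$ of length $L$. Under $\theta$ we have
$S_BX_B\sim N(L\theta,LI_d)$. Since $\cosh$ is even and
$\|\theta\|=\|\theta'\|=t$, the term of $B$ in \eqref{eq:genie} equals
$g(Lt^2)-g(L\theta^\top\theta')$, where
\[
g(x):=\E\log\cosh(x+t\sqrt L\,V),\qquad V\sim N(0,1).
\]
The derivative $g'(x)=\E\tanh(x+t\sqrt L\,V)$ vanishes at $0$, is $1$-Lipschitz,
and is bounded by $1$. Hence $|g'(x)|\le1\wedge|x|$. As
$|\theta^\top\theta'|\le t^2$, the term of $B$ is at most
\[
(1\wedge Lt^2)\cdot L(t^2-\theta^\top\theta')
=\tfrac12\,(L\wedge t^2L^2)\,\|\theta-\theta'\|^2 .
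\]
Finally, $\sum_B|B|=n$. Two indices $i,j$ lie in the same block with
probability $(1-2\delta)^{|i-j|}$, so for $\delta>0$,
\[
\E\sum_{B\in\Pi}|B|^2=\sum_{i,j\in[n]}(1-2\delta)^{|i-j|}
\le n\,\frac{1-\delta}{\delta}\le\frac n\delta .
\]
Therefore $\E\sum_B(|B|\wedge t^2|B|^2)\le\neff$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Assouad's argument. Let $m=d-1$ and
\[
h:=\frac t{\sqrt{2m}}\wedge\frac1{2\sqrt{\neff}},\qquad
\theta_\omega:=\big(\sqrt{t^2-mh^2},\,h\omega\big),\quad\omega\in\{-1,1\}^m .
\]
These vectors have norm $t$, and their inner products are at least
$t^2-2mh^2\ge0$. So if $H$ denotes the Hamming distance,
\[
\loss(\theta_\omega,\theta_{\omega'})=\|\theta_\omega-\theta_{\omega'}\|
=2h\sqrt{H(\omega,\omega')}\ge\frac{2h}{\sqrt m}H(\omega,\omega').
\]
Given an estimator $\hat\theta$, let $\hat\omega$ minimize
$\loss(\hat\theta,\theta_{\hat\omega})$. The loss satisfies the triangle
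inequality, so
\[
\loss(\hat\theta,\theta_\omega)\ge\tfrac12\loss(\theta_{\hat\omega},\theta_\omega)
\ge\frac h{\sqrt m}H(\hat\omega,\omega).
\]
If $\omega$ and $\omega'$ differ in one coordinate, Lemma~\ref{lem:kl} gives
$\Dkl(P_{\theta_\omega}\|P_{\theta_{\omega'}})\le2\neff h^2\le\frac12$. By
\eqref{eq:test}, the two error probabilities of any test between them sum to at
least $\frac12$. Hence, for uniform $\omega$, we have
$\P[\hat\omega_j\ne\omega_j]\ge\frac14$ for each $j\in[m]$. Using $m\ge d/2$,
\[
\max_\omega\E[\loss(\hat\theta,\theta_\omega)]\ge\frac{h\sqrt m}4
=\frac t{4\sqrt2}\wedge\frac18\sqrt{\frac m{\neff}}
\ge\frac1{12}\Big(t\wedge\sqrt{\frac d{\neff}}\Big).\qedhere
\]
\end{proof}

\section{Useful results}\label{app:useful}

\paragraph*{Hoeffding's inequality}
If $\overline Y$ is the average of $\ell$ independent variables in $[0,1]$, then
$\P[|\overline Y-\E\overline Y|\ge x]\le2e^{-2\ell x^2}$ for $x\ge0$
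\citep{hoeffding}. Integrating the tail gives, for $p\ge1$,
\begin{equation}\label{eq:hoeffding}
\|\overline Y-\E\overline Y\|_{L^p}\lesssim\sqrt{p/\ell}.
\end{equation}

\paragraph*{Gaussian matrices}
Let $G\in\R^{\ell\times d}$ have independent rows $G_b\sim N(0,I_d)$, and let
$x\ge0$. With probability at least $1-2e^{-x^2/2}$, every unit vector $v$
satisfies $\big|\|Gv\|-\sqrt\ell\big|\le\sqrt d+x$
\citep[Corollary~5.35]{vershynin}; the lower bound on $\|Gv\|$ is trivial if
$\ell<d$. On this event $\|G^\top G/\ell-I_d\|_\op\le2\eta+\eta^2$, where
$\eta=(\sqrt d+x)/\sqrt\ell$. Integrating the tail gives, for $p\ge1$,
\begin{equation}\label{eq:gauss}
\big\|\,\|G_1\|\,\big\|_{L^p}\lesssim\sqrt{d+p},\qquad
\Big\|\,\big\|\tfrac1\ell G^\top G-I_d\big\|_\op\Big\|_{L^p}
\lesssim\sqrt{\frac{d+p}\ell}+\frac{d+p}\ell ,
\end{equation}
where the first bound comes from the case $\ell=1$.

\paragraph*{Binary testing}
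For probability measures $P,Q$ and any event $E$, Pinsker's inequality
\citep[Lemma~2.5]{tsybakov} gives
\begin{equation}\label{eq:test}
P[E]+Q[E^c]\ge1-\dtv(P,Q)\ge1-\sqrt{\Dkl(P\,\|\,Q)/2}.
\end{equation}

\end{document}
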